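\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Cn}{\mathbb{C}^n}
\newcommand{\Fp}{F_\phi^p}
\newcommand{\Fq}{F_\phi^q}
\newcommand{\SL}{\mathcal{SL}(\phi)}
\newcommand{\Tp}{\mathcal{T}_\phi^p}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Compactness on generalized Fock spaces]{Compactness on generalized Fock spaces by Gaussian averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Isralowitz's two main theorems on compact operators on generalized Fock spaces. The compactness criterion for norm limits of sufficiently localized operators follows, for all $1<p<\infty$ at once, from one Gaussian average and Young's inequality. The density of Toeplitz operators in the compact operators follows from the Hahn--Banach theorem, for every admissible weight and exponent. We also show, by the three circles theorem, that the criterion requires only the vanishing of the Berezin transform.
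\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha>0$ and $1<p<\infty$. The classical Fock space $F_\alpha^p$ consists of the entire functions $f$ on $\Cn$ for which $fe^{-\alpha|\cdot|^2/2}$ is $p$-integrable with respect to Lebesgue measure $dv$. With $k_z$ the normalized reproducing kernel of $F^2_\alpha$, the Berezin transform of a bounded operator $A$ is
\begin{equation}\label{Ber}
B(A)(z)=\ip{Ak_z}{k_z}.
\end{equation}
This function vanishes at infinity when $A$ is compact. The converse fails in general, but it holds for large classes of operators.

\begin{theorem}[Bauer--Isralowitz \cite{BI}]\label{BIThm}
A bounded operator on $F^p_\alpha$ is compact if and only if its Berezin transform vanishes at infinity and it lies in the closed algebra generated by the Toeplitz operators with bounded symbols.
\end{theorem}

Results of this kind go back to Axler and Zheng \cite{AZ}, Engli\v{s} \cite{E} and Su\'arez \cite{S}. For $p=2$, Xia and Zheng \cite{XZ} replaced the Toeplitz algebra by the closure of a class defined by off-diagonal decay, and Isralowitz \cite{I} carried their theorem over to the following setting.

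Let $\phi\in C^2(\Cn)$ be real valued, and suppose that
\begin{equation}\label{PhiCond}
c\,dd^c|z|^2\le dd^c\phi\le M\,dd^c|z|^2
\end{equation}
for constants $c,M>0$, where $d^c=\frac i4(\overline\partial-\partial)$. Let $L^p_\phi$ be the space of measurable $f$ with $\|fe^{-\phi}\|_{L^p(dv)}<\infty$. The generalized Fock space $\Fp$ is its subspace of entire functions. From now on
\[
\ip fg=\int_{\Cn}f\,\overline g\,e^{-2\phi}\,dv,
\]
$K_z=K(\cdot,z)$ is the reproducing kernel of $F^2_\phi$, and $k_z=K_z/\sqrt{K(z,z)}$. We keep the definition \eqref{Ber}. Put $Pf(z)=\ip f{K_z}$, and define the Toeplitz operator with symbol $u\in L^\infty(\Cn)$ by $T_uf=P(uf)$. For a set $X$ of symbols, $\Tp(X)$ is the norm closed algebra on $\Fp$ generated by $\{T_u:u\in X\}$. We write $\|A\|_\Q$ for the distance from $A$ to the compact operators on $\Fp$.

An operator $A$ is \emph{sufficiently localized}, written $A\in\SL$, if it is bounded on $F^{p_0}_\phi$ for some $2\le p_0<\infty$ and
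\begin{equation}\label{SLCond}
|\ip{Ak_z}{k_w}|\le C_A(1+|z-w|)^{-2n-\delta}\qquad(z,w\in\Cn)
\end{equation}
for some $C_A,\delta>0$. Such an operator acts boundedly on every $\Fp$, as we check in Section~\ref{Prelim}.

The main results of \cite{I} are its Theorems 1.3 and 1.4. They are contained, respectively, in the next two theorems.

\begin{theorem}\label{Suff}
Let $1<p<\infty$, and let $A$ lie in the closure of $\SL$ in the operator norm of $\Fp$. There is $R=R(A)>0$ such that
\begin{equation}\label{Ess}
\|A\|_\Q\lesssim R^{2n}\limsup_{|z|\to\infty}\sup_{w\in B(z,R)}|\ip{Ak_z}{k_w}|.
\end{equation}
In particular, $A$ is compact if
\begin{equation}\label{Cond}
\limsup_{|z|\to\infty}\sup_{w\in B(z,R)}|\ip{Ak_z}{k_w}|=0.
\end{equation}
\end{theorem}

\begin{theorem}\label{Nec}
Let $1<p<\infty$. The space of compact operators on $\Fp$, the algebra $\Tp(C_c^\infty(\Cn))$, and the norm closure of $\{T_u:u\in C_c^\infty(\Cn)\}$ are all equal.
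\end{theorem}

In \cite{I}, Theorem~\ref{Suff} is proved for $p=2$ with discrete frames. A separate argument, using a covering by cubes and complex interpolation, treats $p\ne2$ when $A\in\SL$. Isralowitz, Mitkovski and Wick \cite{IMW} then handled the closure for all $p$, under a weaker localization hypothesis. Following \cite{MW}, they cover the space by sets whose enlargements have bounded overlap, approximate the operator by an infinite sum of blocks, and estimate the tails of that sum on nearly extremal functions. A streamlined Hilbert space version appears in \cite{BM}, and the block decomposition is still used in the recent work \cite{DHWW}. Two other routes apply in narrower situations. The Riesz--Kolmogorov method of \cite{MSWW} treats finite sums of products of Toeplitz operators on the Bergman space. Fulsche \cite{F} derives Theorem~\ref{BIThm} from Werner's operator convolutions, which rely on the Weyl translations of the classical Fock space.

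The difficulty in Theorem~\ref{Suff} is the passage to the closure. One has to suppress the off-diagonal part of $\ip{Ak_z}{k_w}$ by an operation that is uniformly bounded in operator norm. We multiply by $e^{-s|z-w|^2}$. A Gaussian is an average of characters, so this amounts to averaging $T_{\overline u}AT_u$ over characters $u$, and the uniform bound is immediate. Two applications of Young's inequality then finish the proof. It needs no covering, block decomposition, interpolation or translation operators. Averaging over characters is an old device, modelled on Fej\'er summation and familiar for band-dominated operators \cite{dL,RRS,FH}, and the averages in \cite{F} are close relatives of ours. What we add is the observation that, carried out with Toeplitz operators, it proves the whole theorem for a general weight.

The equality with the closure of $\{T_u\}$ in Theorem~\ref{Nec} is proved in \cite{I} when $p=2$ or the weight is classical, and the general case is posed there as a problem. Our proof is the duality argument of Berger and Coburn \cite{BC}, which was used for $p=2$ in \cite{I}; see \cite{F,MLZ} for the classical spaces with $p\neq2$. We apply the functional directly to rank one operators, so that no trace duality is needed.

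We also settle the first problem in \cite[Section 6]{I}, which asks whether \eqref{Cond} can be replaced by the vanishing of $B(A)$.

\begin{proposition}\label{BerProp}
Let $1<p<\infty$ and let $A$ be bounded on $\Fp$. For all $z,w\in\Cn$,
\begin{equation}\label{Three}
|\ip{Ak_z}{k_w}|^2\lesssim e^{5M|z-w|^2}\,\|A\|\max_{|x-z|\le2|z-w|}|B(A)(x)|.
\end{equation}
Hence $B(A)$ vanishes at infinity if and only if \eqref{Cond} holds for every $R>0$.
\end{proposition}

The last equivalence is proved in \cite[Proposition 1.5]{I} under the assumption that the space has a family of translation operators. For Bergman spaces with doubling weights, an analogue that avoids translations is in \cite{DHWW}. We are not aware of an earlier proof for all weights satisfying \eqref{PhiCond}. The proposition is not used in the proof of Theorem~\ref{Suff}, but it shows that any $R>0$ will do in \eqref{Cond}, and it extends Theorem~\ref{BIThm} to all these weights.

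\begin{corollary}\label{Cor}
Let $1<p<\infty$. A bounded operator $A$ on $\Fp$ is compact if and only if $B(A)$ vanishes at infinity and $A$ lies in the norm closure of $\SL$. The same holds with $\Tp(L^\infty(\Cn))$ in place of that closure.
\end{corollary}

Section~\ref{Prelim} contains the background and the proof of Proposition~\ref{BerProp}. Theorem~\ref{Suff} is proved in Section~\ref{SecSuff}, and Theorem~\ref{Nec} and Corollary~\ref{Cor} in Section~\ref{SecNec}. Section~\ref{Open} raises two questions. Throughout, $1<p<\infty$ and $1/p+1/q=1$. The constants implicit in $\lesssim$ and $\approx$ depend only on $n$, $p$ and $\phi$.

\section{Preliminary results}\label{Prelim}

We quote only the following standard facts about the spaces. They can be found in Schuster and Varolin \cite{SV}; the off-diagonal estimate goes back to Christ \cite{C} and Delin \cite{De}.

\begin{theorem}\label{Basic}
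Let $\phi$ satisfy \eqref{PhiCond} and let $1<p<\infty$.
\begin{itemize}
\item[a)] $K(z,z)\approx e^{2\phi(z)}$, and $|K(z,w)|\lesssim e^{\phi(z)+\phi(w)-\epsilon|z-w|}$ for some $\epsilon>0$.
\item[b)] $P$ is bounded from $L^p_\phi$ to $\Fp$ and is the identity on $\Fp$.
\item[c)] The pairing $\ip\cdot\cdot$ identifies the dual of $\Fp$ with $\Fq$, with equivalent norms.
\end{itemize}
\end{theorem}

For $z\in\Cn$ and $f\in\Fp$ put
\[
e_z=e^{-\phi(z)}K_z,\qquad \tilde f(z)=\ip f{e_z}=f(z)e^{-\phi(z)},
\]
and let $\D$ be the linear span of the $e_z$. By a), the $e_z$ are bounded in each $\Fp$, each $e_z$ is $k_z$ times a scalar $\approx1$, and $\tilde f\in L^1(dv)$ for $f\in\D$. By b) and c), $\D$ is dense in $\Fp$, and $z\mapsto K_z\in\Fp$ is weakly, hence strongly, conjugate holomorphic. In particular $z\mapsto e_z$ is norm continuous. By c), bounded operators on $\Fp$ correspond to bounded sesquilinear forms on $\Fp\times\Fq$, with equivalent norms. We write $f\otimes g$ for the operator $h\mapsto\ip hg f$.

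By b), $T_1=I$. Moreover, for $u\in L^\infty(\Cn)$, $f\in\Fp$ and $g\in\Fq$,
\begin{equation}\label{Toep}
\|T_uf\|_{\Fp}\lesssim\|u\tilde f\|_{L^p},\qquad
\ip{T_uf}g=\int_{\Cn}u\,\tilde f\,\overline{\tilde g}\,dv.
\end{equation}
The identity is the definition of $T_u$ when $g=e_w$, and it extends to all $g$ by density.

Call a bounded measurable function $b$ on $\Cn\times\Cn$ a \emph{kernel} of the bounded operator $S$ if
\begin{equation}\label{Kernel}
\ip{Sf}g=\iint b(z,w)\,\tilde f(z)\,\overline{\tilde g(w)}\,dv(z)\,dv(w)\qquad(f,g\in\D).
\end{equation}
The integral converges absolutely. An operator has many kernels, but any one of them determines it.

\begin{lemma}\label{KerLem}
Let $b$ be bounded and measurable on $\Cn\times\Cn$.
\begin{itemize}
\item[a)] If $A$ is bounded on $\Fp$ and $u\in L^\infty(\Cn)$, then $u(z)\overline{u(w)}\ip{Ae_z}{e_w}$ is a kernel of $T_{\overline u}AT_u$. In particular, $\ip{Ae_z}{e_w}$ is a kernel of $A$.
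\item[b)] If $|b(z,w)|\le h(z-w)$ with $h\in L^1(\Cn)$, then $b$ is a kernel of an operator on $\Fp$ of norm $\lesssim\|h\|_{L^1}$.
\item[c)] If $b\in L^1(\Cn\times\Cn)$, then $b$ is a kernel of a compact operator on $\Fp$.
\end{itemize}
\end{lemma}

\begin{proof}
For a), apply \eqref{Toep} twice:
\begin{align*}
\ip{T_{\overline u}AT_uf}g&=\int\overline{u(w)}\,\ip{T_uf}{A^*e_w}\,\overline{\tilde g(w)}\,dv(w),\\
\ip{T_uf}{A^*e_w}&=\int u(z)\,\tilde f(z)\,\ip{Ae_z}{e_w}\,dv(z).
\end{align*}
For b), the inequalities of H\"older and Young bound the right side of \eqref{Kernel} by $\|h\|_{L^1}\|f\|_{\Fp}\|g\|_{\Fq}$. For c), the operator is $\iint b(z,w)\,e_w\otimes e_z\,dv(z)\,dv(w)$. This is a Bochner integral of rank one operators, convergent in operator norm, so it is compact.
\end{proof}

If $A\in\SL$, then a) on $F^{p_0}_\phi$ and b) on $\Fp$ show that $A|_\D$ extends uniquely to a bounded operator on $\Fp$. This is how $\SL$ acts on $\Fp$.

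We end the section with the proof of Proposition~\ref{BerProp}. A reader interested only in Theorem~\ref{Suff} may skip it.

\begin{proof}[Proof of Proposition \ref{BerProp}]
Write $a(x,y)=\ip{Ae_x}{e_y}$, so that $\|a\|_\infty\lesssim\|A\|$. Fix $z$ and $w$, put $\xi=\frac23(z-w)$ and $z_0=z-2\xi$, and for $\zeta\in\mathbb C\setminus\{0\}$ let
\[
x=x(\zeta)=z_0+\zeta\xi,\qquad y=y(\zeta)=z_0+\xi/\overline\zeta.
\]
At $\zeta=2$ we have $(x,y)=(z,w)$. On $|\zeta|=1$ we have $x=y$ and $|x-z|\le3|\xi|=2|z-w|$.

Since $x$ is holomorphic and $y$ is conjugate holomorphic, $H(\zeta)=\ip{A^*K_y}{K_x}$ is holomorphic. By \eqref{PhiCond}, the function $\psi=M|\cdot-z_0|^2-\phi$ is plurisubharmonic, so $\psi(x)$ and $\psi(y)$ are subharmonic in $\zeta$. Therefore
\begin{align*}
V(\zeta)&=\log|H(\zeta)|+\psi(x)+\psi(y)\\
&=\log|a(x,y)|+M|\xi|^2\bigl(|\zeta|^2+|\zeta|^{-2}\bigr)
\end{align*}
is subharmonic on $\mathbb C\setminus\{0\}$ or identically $-\infty$. The three circles theorem for subharmonic functions gives
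\[
2V(2)\le\max_{|\zeta|=1}V+\max_{|\zeta|=4}V,
\]
where the value $-\infty$ is allowed. Since $(2+\frac{257}{16}-\frac{17}2)|\xi|^2=\frac{17}4|z-w|^2$, exponentiating yields
\[
|a(z,w)|^2\le e^{\frac{17}4M|z-w|^2}\,\|a\|_\infty\max_{|x-z|\le2|z-w|}|a(x,x)|.
\]
This proves \eqref{Three}. Thus the vanishing of $B(A)$ at infinity implies \eqref{Cond} for every $R$. For the converse, take $w=z$ in \eqref{Cond}.
\end{proof}

\section{Proof of Theorem \ref{Suff}}\label{SecSuff}

Identify $\Cn$ with $\mathbb R^{2n}$, and let $u_t(z)=e^{it\cdot z}$ for $t\in\mathbb R^{2n}$, where the dot is the real inner product. For $s>0$ let $\gamma_s$ be the Gaussian probability measure with $\int u_t(x)\,d\gamma_s(t)=e^{-s|x|^2}$. For any bounded $A$ on $\Fp$ define, in the weak sense,
\[
A_s=\int_{\mathbb R^{2n}}T_{\overline{u_t}}\,A\,T_{u_t}\,d\gamma_s(t).
\]
By \eqref{Toep}, the integrand is strongly continuous in $t$ and has norm $\lesssim\|A\|$. Hence, by Lemma~\ref{KerLem}\,a) and Fubini's theorem,
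\begin{equation}\label{Avg}
\|A_s\|\lesssim\|A\|,\qquad\text{and $A_s$ has the kernel }\ e^{-s|z-w|^2}\ip{Ae_z}{e_w}.
\end{equation}

If $A\in\SL$, then \eqref{SLCond}, Lemma~\ref{KerLem}\,b) and dominated convergence give
\begin{equation}\label{Conv}
\|A-A_s\|\lesssim C_A\int_{\Cn}\frac{1-e^{-s|x|^2}}{(1+|x|)^{2n+\delta}}\,dv(x)\longrightarrow0\qquad(s\to0).
\end{equation}
The linear maps $A\mapsto A_s$ are uniformly bounded by \eqref{Avg}. Thus $\|A-A_s\|\to0$ for every $A$ in the closure of $\SL$.

Fix such an $A$. For $r,R>0$ let
\[
\eta(r,R)=\sup_{|z|>r}\ \sup_{w\in B(z,R)}|\ip{Ak_z}{k_w}|.
\]
Split the kernel in \eqref{Avg} into its parts on $|z|\le r$ and on $|z|>r$. The first part is integrable, so it gives a compact operator by Lemma~\ref{KerLem}\,c). The second has modulus $\lesssim h(z-w)$, where $h(x)=\eta(r,R)$ for $|x|<R$ and $h(x)=\|A\|e^{-s|x|^2}$ for $|x|\ge R$. By Lemma~\ref{KerLem}\,b), with $C=C(n,p,\phi)$,
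\[
\|A\|_\Q\le\|A-A_s\|+C\|A\|\int_{|x|\ge R}e^{-s|x|^2}\,dv(x)+CR^{2n}\eta(r,R).
\]
If $\|A\|_\Q=0$, then \eqref{Ess} holds for any $R$. Otherwise choose $s$, and then $R$, so that each of the first two terms on the right is at most $\frac14\|A\|_\Q$. Letting $r\to\infty$ gives \eqref{Ess}. \qed

\medskip
\noindent\textit{Remark.} The same proof covers the weakly localized operators of \cite{IMW} and their norm limits. For such an operator the integrals of $|\ip{Ak_z}{k_w}|$ in either variable are uniformly bounded, and their parts over $|z-w|\ge\rho$ tend to $0$ uniformly as $\rho\to\infty$. Since $1-e^{-s|z-w|^2}\le s\rho^2$ when $|z-w|<\rho$, Schur's test gives $\|A-A_s\|\to0$. This replaces \eqref{Conv}, the only step in this section that uses localization.

\section{Proof of Theorem \ref{Nec}}\label{SecNec}

If $u$ is bounded and compactly supported, then \eqref{Toep} shows that
\begin{equation}\label{Boch}
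T_u=\int_{\Cn}u(z)\,e_z\otimes e_z\,dv(z)
\end{equation}
as a Bochner integral in operator norm. So $T_u$ is a norm limit of finite rank operators, and $\Tp(C_c^\infty(\Cn))$ consists of compact operators. By \eqref{Toep}, $T_{\chi_{B(0,r)}}\to I$ boundedly and strongly as $r\to\infty$. Hence $T_{\chi_{B(0,r)}}A\to A$ in norm for every compact $A$, and the finite rank operators are dense in the compact operators.

Let $\Lambda$ be a bounded linear functional on the compact operators that vanishes on the subspace $\{T_u:u\in C_c^\infty(\Cn)\}$. By the Hahn--Banach theorem, it remains to show that $\Lambda=0$. The form $(f,g)\mapsto\Lambda(f\otimes g)$ is bounded and sesquilinear on $\Fp\times\Fq$, so it equals $\ip{Sf}g$ for a bounded operator $S$ on $\Fp$. By \eqref{Boch},
\[
0=\Lambda(T_u)=\int_{\Cn}u(z)\ip{Se_z}{e_z}\,dv(z)\qquad(u\in C_c^\infty(\Cn)).
\]
As $\ip{Se_z}{e_z}$ is continuous, $B(S)=0$. Then \eqref{Three} and the density of $\D$ give $S=0$. Thus $\Lambda$ vanishes on all finite rank operators, and so $\Lambda=0$. \qed

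\begin{proof}[Proof of Corollary \ref{Cor}]
If $A$ is in the closure of $\SL$ and $B(A)$ vanishes at infinity, then $A$ is compact by Proposition~\ref{BerProp} and Theorem~\ref{Suff}.

Next let $u_1,\dots,u_m\in L^\infty(\Cn)$. By \eqref{Toep}, Theorem~\ref{Basic}\,a) and induction, $|\ip{T_{u_1}\cdots T_{u_m}e_z}{e_w}|$ is at most a constant times the $(m+1)$-fold convolution of $e^{-\epsilon|\cdot|}$ at $z-w$. This is $O(e^{-\epsilon|z-w|/2})$, so $\Tp(L^\infty(\Cn))$ lies in the closure of $\SL$.

Finally let $A$ be compact. By Theorem~\ref{Nec} it is a norm limit of operators $T_u$ with $u\in C_c^\infty(\Cn)$, so $A\in\Tp(L^\infty(\Cn))$. For each such $u$,
\[
|B(T_u)(z)|\lesssim\int_{\Cn}|u(x)|e^{-2\epsilon|z-x|}\,dv(x)\longrightarrow0\qquad(|z|\to\infty).
\]
Since $\|B(A)-B(T_u)\|_\infty\lesssim\|A-T_u\|$, the function $B(A)$ also vanishes at infinity.
\end{proof}

\section{Open problems}\label{Open}

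We have not optimized \eqref{Three}. Some Gaussian factor is necessary: on $F^2_\alpha$, the Weyl translation that takes $k_z$ to a unimodular multiple of $k_w$ has a Berezin transform of constant modulus $e^{-\alpha|z-w|^2/2}$. What is the best constant in place of $5M$?

Both of our main arguments use Euclidean geometry. Section~\ref{SecSuff} uses the characters of $\mathbb R^{2n}$, and Proposition~\ref{BerProp} uses the upper bound in \eqref{PhiCond}. Is there an equally short treatment of the Fock spaces on $\mathbb C$ for which $\Delta\phi$ is only assumed to be a doubling measure?

\begin{thebibliography}{99}

\bibitem{AZ} S. Axler and D. Zheng, \emph{Compact operators via the Berezin transform}, Indiana Univ. Math. J. \textbf{47} (1998), 387--400.

\bibitem{BM} F. Batayneh and M. Mitkovski, \emph{Localized frames and compactness}, arXiv:1409.5921.

\bibitem{BI} W. Bauer and J. Isralowitz, \emph{Compactness characterization of operators in the Toeplitz algebra of the Fock space $F^p_\alpha$}, J. Funct. Anal. \textbf{263} (2012), 1323--1355.

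\bibitem{BC} C. A. Berger and L. A. Coburn, \emph{Heat flow and Berezin--Toeplitz estimates}, Amer. J. Math. \textbf{116} (1994), 563--590.

\bibitem{C} M. Christ, \emph{On the $\overline\partial$ equation in weighted $L^2$ norms in $\mathbb C^1$}, J. Geom. Anal. \textbf{1} (1991), 193--230.

\bibitem{dL} K. de Leeuw, \emph{An harmonic analysis for operators I: Formal properties}, Illinois J. Math. \textbf{19} (1975), 593--606.

\bibitem{De} H. Delin, \emph{Pointwise estimates for the weighted Bergman projection kernel in $\mathbb C^n$, using a weighted $L^2$ estimate for the $\overline\partial$ equation}, Ann. Inst. Fourier \textbf{48} (1998), 967--997.

\bibitem{DHWW} Y. Duan, J. Hong, S. Wang and Z. Wang, \emph{Localization and weighted theory on the Bergman spaces}, arXiv:2609.27713.

\bibitem{E} M. Engli\v{s}, \emph{Compact Toeplitz operators via the Berezin transform on bounded symmetric domains}, Integral Equations Operator Theory \textbf{33} (1999), 426--455.

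\bibitem{F} R. Fulsche, \emph{Correspondence theory on $p$-Fock spaces with applications to Toeplitz algebras}, arXiv:1911.12668.

\bibitem{FH} R. Fulsche and R. Hagger, \emph{Band-dominated and Fourier-band-dominated operators on locally compact abelian groups}, arXiv:2504.17442.

\bibitem{I} J. Isralowitz, \emph{Compactness and essential norm properties of operators on generalized Fock spaces}, arXiv:1305.7475.

\bibitem{IMW} J. Isralowitz, M. Mitkovski and B. D. Wick, \emph{Localization and compactness in Bergman and Fock spaces}, Indiana Univ. Math. J. \textbf{64} (2015), 1553--1573; arXiv:1306.0316.

\bibitem{MLZ} T. Ma, Y. Lu and C. Zu, \emph{Nuclear Toeplitz operators between Fock spaces}, arXiv:2601.10217.

\bibitem{MSWW} M. Mitkovski, C. B. Stockdale, N. A. Wagner and B. D. Wick, \emph{Riesz--Kolmogorov type compactness criteria in function spaces with applications}, arXiv:2204.14237.

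\bibitem{MW} M. Mitkovski and B. D. Wick, \emph{A reproducing kernel thesis for operators on Bergman-type function spaces}, J. Funct. Anal. \textbf{267} (2014), 2028--2055.

\bibitem{RRS} V. Rabinovich, S. Roch and B. Silbermann, \emph{Limit Operators and Their Applications in Operator Theory}, Birkh\"auser, Basel, 2004.

\bibitem{SV} A. Schuster and D. Varolin, \emph{Toeplitz operators and Carleson measures on generalized Bargmann--Fock spaces}, Integral Equations Operator Theory \textbf{72} (2012), 363--392.

\bibitem{S} D. Su\'arez, \emph{The essential norm of operators in the Toeplitz algebra on $A^p(\mathbb B_n)$}, Indiana Univ. Math. J. \textbf{56} (2007), 2185--2232.

\bibitem{XZ} J. Xia and D. Zheng, \emph{Localization and Berezin transform on the Fock space}, J. Funct. Anal. \textbf{264} (2013), 97--117.

\end{thebibliography}

\end{document}
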